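\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{Remark}{Remark}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\p}{\partial_x}
\newcommand{\ddt}{\frac{d}{dt}}

\begin{document}

\title{\bf A Short Proof of Global Existence for Nonisothermal Compressible Fluids of Korteweg Type with Large Initial Data}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Chen, He and Zhao constructed global smooth non-vacuum solutions with large data for the one-dimensional heat-conducting Korteweg system with viscosity $\rho^\alpha$, capillarity $\rho^\beta$ and conductivity $\theta^\lambda$. Their argument distinguishes five ranges of $(\alpha,\beta)$ and rests on a weighted estimate of the density gradient. We give a short, self-contained proof which needs neither the five cases nor that estimate. Both bounds on the specific volume follow from the entropy identity and the mass equation, under a single condition which contains the five ranges. The remaining estimates come from writing the mass and momentum equations as a parabolic system in divergence form. The same lemmas give the large-time behavior when the adiabatic exponent is close to one.
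\end{abstract}

\section{Introduction}

An ideal polytropic gas with viscosity, heat conduction and internal capillarity, moving on a line, obeys the following system of Korteweg type (see \cite{DS,CHZ}):
\begin{equation}\label{euler}
\left\{\begin{aligned}
&\rho_\tau+(\rho u)_y=0,\\
&(\rho u)_\tau+(\rho u^2+p)_y=\Big(\mu u_y+\rho\kappa\rho_{yy}+\tfrac12(\rho\kappa'-\kappa)\rho_y^2\Big)_y,\\
&C_v\big((\rho\theta)_\tau+(\rho u\theta)_y\big)+pu_y=(\tilde\alpha\theta_y)_y+\mu u_y^2 .
\end{aligned}\right.
\end{equation}
The unknowns are the density $\rho>0$, the velocity $u$ and the temperature $\theta>0$. The functions $\mu(\rho)$, $\kappa(\rho)$, $\tilde\alpha(\theta)$ are the viscosity, the capillarity and the conductivity. With $s$ the entropy and $A,R>0$, $\gamma>1$ constants,
\begin{equation}\label{state}
p=R\rho\theta=A\rho^{\gamma}e^{s/C_v},\qquad C_v=\frac{R}{\gamma-1}.
\end{equation}

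Global solutions of Korteweg models near a constant state were obtained by Hattori and Li \cite{HL} and by Danchin and Desjardins \cite{DD}. Most of the large data theory concerns barotropic flow. Weak solutions are studied in \cite{BDL,GL,ABS}, strong solutions on the line in \cite{CH,CCDZ,BH}, and radial solutions in \cite{CJ}. For the full system \eqref{euler}, global smooth solutions with large data are due to Chen, He and Zhao \cite{CHZ}; see also \cite{CS} for the stability of composite waves. Our aim is a simpler proof of the two theorems of \cite{CHZ}.

Let $\mu=\rho^\alpha$, $\kappa=\rho^\beta$ and $\tilde\alpha=\theta^\lambda$. In Lagrangian coordinates, with $v=1/\rho$ and $p=R\theta/v$, the Cauchy problem reads
\begin{equation}\label{sys}
\left\{\begin{aligned}
&v_t=u_x,\\
&u_t+p_x=\Big(\frac{u_x}{v^{\alpha+1}}-\frac{v_{xx}}{v^{\beta+5}}+\frac{\beta+5}{2}\frac{v_x^2}{v^{\beta+6}}\Big)_x,\\
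&C_v\theta_t+pu_x=\Big(\frac{\theta^\lambda\theta_x}{v}\Big)_x+\frac{u_x^2}{v^{\alpha+1}},\\
&(v,u,\theta)|_{t=0}=(v_0,u_0,\theta_0).
\end{aligned}\right.
\end{equation}
We always assume that
\begin{equation}\label{data}
\begin{gathered}
(v_0-1,u_0,\theta_0-1)\in H^4(\R)\times H^3(\R)\times H^3(\R),\\
0<\underline V\le v_0\le\bar V,\qquad 0<\underline\Theta\le\theta_0\le\bar\Theta .
\end{gathered}
\end{equation}
Writing $\|\cdot\|_l$ for the $H^l(\R)$ norm, we measure the data by
\[
N_l^2=\|v_0-1\|_{l+1}^2+\|u_0\|_l^2+C_v\|\theta_0-1\|_l^2,\qquad l=0,3,
\]
and the solution by
\[
\mathcal N(t)=\|(v-1)(t)\|_4^2+\|u(t)\|_3^2+C_v\|(\theta-1)(t)\|_3^2
+\int_0^t\big(\|v_x\|_4^2+\|(u_x,\theta_x)\|_3^2\big)\,d\tau .
\]
All constants may depend on $R,\alpha,\beta,\lambda,\underline V,\bar V,\underline\Theta,\bar\Theta$, and we list only their further dependence. The first result holds for every $\gamma>1$.

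\begin{Theorem}\label{T1}
Assume \eqref{data}, $\lambda\ge1$ and
\begin{equation}\label{H}
\min\{0,1-\alpha\}\le\beta+3\le\max\{1,1-\alpha\}.
\end{equation}
Then \eqref{sys} has a unique global smooth solution. For every $T>0$ it satisfies, on $[0,T]\times\R$,
\begin{equation}\label{est1}
C_1^{-1}\le v\le C_1,\qquad C_1^{-1}\le\theta\le C_2,\qquad \mathcal N(t)\le C_3 .
\end{equation}
Apart from $T$ and $\gamma$, the constant $C_1$ depends only on $N_0$, the constant $C_2$ only on $N_0$, $\|v_0-1\|_2$ and $\|u_0\|_1$, and $C_3$ only on $N_3$.
\end{Theorem}

\begin{Remark}
We compare this with \cite[Theorem 1.1]{CHZ}.
\begin{itemize}
\item The ranges considered there are
\[
\begin{array}{ll}
\text{(i) }\ \alpha=0,\ \beta=-2; & \text{(ii) }\ \alpha<-2\beta-4,\ \beta\ge-\frac32;\\[1mm]
\text{(iii) }\ \alpha<-\beta-\frac52,\ -2\le\beta<-\frac32;\quad & \text{(iv) }\ \alpha\in\R,\ -3\le\beta<-2;\\[1mm]
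\text{(v) }\ \alpha>-2\beta-5,\ \beta<-3.
\end{array}
\]
Condition \eqref{H} allows every $\alpha$ if $-3\le\beta\le-2$. It means $\alpha\le-\beta-2$ if $\beta>-2$, and $\alpha\ge-\beta-2$ if $\beta<-3$. It therefore contains (i)--(v) strictly.
\item The statement in \cite{CHZ} lets the upper bound of $\theta$ depend only on the norms in $N_0$, although its proof (Lemma 2.10 there) uses $\|v_0-1\|_2$ and $\|u_0\|_2$. The statement has to be corrected on this point: Remark \ref{R} shows that no upper bound in terms of $N_0$ alone is true.
\end{itemize}
\end{Remark}

When $\gamma$ is close to $1$, the conductivity exponent is free and the estimates are uniform in time. As in \cite[Section 3]{CHZ}, the bounds in \eqref{data} are then chosen with $\underline\Theta<1<\bar\Theta$.

\begin{Theorem}\label{T2}
Let $-3\le\beta\le-2$, $\alpha,\lambda\in\R$ and $\underline\Theta<1<\bar\Theta$. For each $M>0$ there is $\gamma_0\in(1,2]$ with the following property. If $1<\gamma\le\gamma_0$ and the data satisfy \eqref{data} and $N_3\le M$, then \eqref{sys} has a unique global smooth solution, and for all $t\ge0$, $x\in\R$,
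\begin{equation}\label{est2}
C_4^{-1}\le v\le C_4,\qquad \underline\Theta\le\theta\le\bar\Theta,\qquad \mathcal N(t)\le C_5N_3^2 .
\end{equation}
Here $C_4$ depends only on $N_0$, and $C_5$ only on $N_3$. Moreover,
\begin{equation}\label{decay}
\lim_{t\to\infty}\ \sup_{x\in\R}|(v-1,u,\theta-1)(t,x)|=0 .
\end{equation}
\end{Theorem}

\begin{Remark}
This contains \cite[Theorem 1.2]{CHZ}, where either $(\alpha,\beta)=(0,-2)$, or $\beta=2\alpha-3\in[-3,-2)$. The hypothesis there is a bound on $\|v_0-1\|_4+\|u_0\|_3+\|s_0-\bar s\|_3$ independent of $\gamma$, with $\bar s=C_v\ln(R/A)$. By \eqref{state},
\[
\theta_0=\exp\Big\{(\gamma-1)\Big(\frac{s_0-\bar s}{R}-\ln v_0\Big)\Big\}.
\]
Hence that hypothesis gives $\|\theta_0-1\|_3\le C(\gamma-1)$ for $\gamma\le2$, and so a bound on $N_3$ independent of $\gamma$.
\end{Remark}

We next describe the proof. The main work in \cite{CHZ} is to bound $v$. For $\beta\notin[-3,-2)$ this is done by estimating $\int v_x^2/v^{2\alpha+2}\,dx$ from the momentum equation. The Korteweg tensor then produces a term in $v_x^4$, whose treatment leads to the separate cases. We make no such estimate. The capillary energy already controls $\ln v$ once $v^{\beta+3}$ is integrable over the set where $v$ is far from $1$. The entropy bounds the integrals of $v^0$ and $v^1$ over this set. Our main observation is that it also bounds the integral of $v^{1-\alpha}$, because the viscous dissipation $u_x^2/v^{\alpha+1}$ is the square of the \emph{time} derivative of $\int_1^v r^{-(\alpha+1)/2}dr$. Condition \eqref{H} says exactly that $\beta+3$ lies in the convex hull of the three exponents $0$, $1$, $1-\alpha$.

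After this step we use the unknown $z=v^{-(\beta+5)/2}v_x$. The pair $(z,u)$ solves a second order system in divergence form, which is coercive for a constant scalar product. One Gronwall argument then shows that $\|u_x\|_{L^\infty}$ is square integrable in time, and the maximum principle bounds $\theta$. The same system gives local existence and a single higher order estimate which serves both theorems.

Several of the tools are borrowed. Bounding $v$ by a product of two integrals is Kanel's method \cite{Ka}; its use at the endpoint $\beta=-2$ appears, for barotropic flow, in \cite[Lemma 2.3]{CJ}. The time integrability of $\sup_x\theta$ goes back to Kazhikhov and Shelukhin \cite{KS}. The variable $z$ is that of the extended formulations of the Euler--Korteweg system \cite{BDD,BCNV}, and the cross term in our scalar product is a compensating term in the manner of Kawashima \cite{Kw}. From \cite{CHZ} we keep the entropy identity, the maximum principle for the lower bound of $\theta$, the use of a primitive of $\theta^\lambda$, and the continuation argument for small $\gamma-1$ (see also \cite{LYZZ}). No result of \cite{CHZ} is assumed.

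Theorem \ref{T1} is proved in Section 2 and Theorem \ref{T2} in Section 3.

\medskip
\noindent{\bf Notations:} We write $\|\cdot\|$ and $\|\cdot\|_\infty$ for the norms of $L^2(\R)$ and $L^\infty(\R)$, and $\int$ without limits for $\int_\R dx$. The letters $C,c$ denote positive constants. Dependence on a norm means dependence on an upper bound for it. We use the inequality $\|g\|_\infty^2\le\|g\|\|g_x\|$ and the Moser inequalities \cite[Proposition 2.1]{Ma}: for $j\ge1$,
\begin{equation}\label{moser}
\begin{aligned}
\|\p^jF(g)\|&\le C\|\p^jg\|,\\
\|\p^j(gh)\|&\le C\big(\|g\|_\infty\|\p^jh\|+\|h\|_\infty\|\p^jg\|\big),\\
\|[\p^j,g]h\|&\le C\big(\|g_x\|_\infty\|\p^{j-1}h\|+\|h\|_\infty\|\p^jg\|\big).
\end{aligned}
\end{equation}
Here $[\p^j,g]h=\p^j(gh)-g\p^jh$. In the first line, $g$ takes values in a compact convex set near which $F$ is smooth, and $C$ depends on $F$ and on this set.

\section{Proof of Theorem \ref{T1}}

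Solutions are sought in the class $X(0,T)$ of triples with $v,\theta>0$ and
\begin{gather*}
v-1\in C([0,T];H^4)\cap C^1([0,T];H^2),\qquad (u,\theta-1)\in C([0,T];H^3)\cap C^1([0,T];H^1),\\
v_x\in L^2(0,T;H^4),\qquad (u_x,\theta_x)\in L^2(0,T;H^3).
\end{gather*}
Such solutions are classical and tend to $(1,0,1)$ as $|x|\to\infty$, uniformly on $[0,T]$. This justifies the integrations by parts and the uses of the maximum principle below. Put
\[
a=v^{-\frac{\beta+5}{2}},\qquad b=v^{-\alpha-1},\qquad k=\frac{\theta^\lambda}{v},\qquad f=bu_x^2-pu_x,\qquad z=av_x .
\]
The capillary stress in \eqref{sys} equals $-az_x$, and $z_t=(av_t)_x=(au_x)_x$. Thus
\begin{align}
U_t&=(BU_x)_x-\binom{0}{p_x},\qquad U=\binom zu,\quad B=\begin{pmatrix}0&a\\-a&b\end{pmatrix},\label{U}\\
C_v\theta_t&=(k\theta_x)_x+f.\label{th}
\end{align}
Suppose that $L^{-1}\le v\le L$. For $\varepsilon\in(0,\frac12]$ small in terms of $L$, the constant matrix $S=\left(\begin{smallmatrix}1&-\varepsilon\\-\varepsilon&1\end{smallmatrix}\right)$ is positive definite and
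\begin{equation}\label{coer}
S\xi\cdot B\xi=\varepsilon a\xi_1^2-\varepsilon b\xi_1\xi_2+(b-\varepsilon a)\xi_2^2
\ge\frac{\varepsilon a}{2}\xi_1^2+\Big(b-\varepsilon a-\frac{\varepsilon b^2}{2a}\Big)\xi_2^2\ge c|\xi|^2 .
\end{equation}
We write $\|U\|_S^2=\int SU\cdot U$. Also, $z$ is the $x$-derivative of $\int_1^va(r)\,dr$, which is a smooth invertible function of $v$. So \eqref{moser} gives, with constants depending on $L$,
\begin{equation}\label{equiv}
c\|z\|_l\le\|v_x\|_l\le C\|z\|_l,\qquad 0\le l\le4 .
\end{equation}

\begin{Proposition}[Local existence]\label{P1}
Let $\alpha,\beta,\lambda\in\R$, and assume \eqref{data} and $L^{-1}\le v_0,\theta_0\le L$. Then \eqref{sys} has a unique solution in $X(0,t_1)$, where $t_1>0$ depends only on $L$, $\gamma$ and $N_3$.
\end{Proposition}

\begin{proof}
Regard $z$ as an independent unknown with initial value $a(v_0)v_{0x}$, and set $Y=(z,u,\theta-1)$. The equations become
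\[
v_t=u_x,\qquad Y_t=(\mathbf BY_x)_x+g,\qquad \mathbf B=\operatorname{diag}(B,k/C_v),\quad g=(0,-p_x,f/C_v).
\]
Let $\mathcal K$ be the set of pairs $(v,Y)$ on $[0,t_1]$, $t_1\le1$, with
\[
(2L)^{-1}\le v,\theta\le2L,\qquad \sup_t\|(v-1,Y)\|_3^2+\int_0^{t_1}\|Y_x\|_3^2\,dt\le M^2 .
\]
By weak compactness it is complete for the distance $d$ given by $d^2=\sup_t\|\delta(v,Y)\|^2+\int_0^{t_1}\|\delta Y_x\|^2dt$, where $\delta$ denotes the difference of two elements.

Evaluate $\mathbf B$ and $g$ at an element of $\mathcal K$, and call the results $\hat{\mathbf B}$ and $\hat g$. Let $\mathbf S=\operatorname{diag}(S,1)$, with $S$ chosen for $2L$. We have $\|\hat g\|_2\le C_M$ and $\|[\p^j,\hat{\mathbf B}]Y_x\|\le C_M\|Y\|_3$ for $j\le3$. By \eqref{coer}, the bounded form $(\mathbf S\hat{\mathbf B}Y_x,\tilde Y_x)_{H^3}$ on $H^4$ is therefore at least $c\|Y_x\|_3^2-C_M\|Y\|_3^2$ when $\tilde Y=Y$, with $c$ independent of $M$.

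We now use Lions' theorem \cite[Theorem 10.9]{Br}. It states that, in a Hilbert triple $\mathcal V\subset\mathcal H\subset\mathcal V'$, a linear evolution problem given by a measurable, uniformly bounded family of forms satisfying such a G\aa rding inequality, with datum in $\mathcal H$ and source in $L^2_t\mathcal V'$, has a unique solution in $C_t\mathcal H\cap L^2_t\mathcal V\cap H^1_t\mathcal V'$. Take the triple $H^4\subset H^3\subset H^2$, with scalar product $(\mathbf S\,\cdot,\cdot)_{H^3}$. We obtain a solution of $Y_t=(\hat{\mathbf B}Y_x)_x+\hat g$, $Y(0)=Y_0$, and the energy inequality gives
\[
\sup_t\|Y\|_3^2+\int_0^{t_1}\|Y_x\|_3^2\,dt\le Ce^{C_Mt_1}\big(\|Y_0\|_3^2+C_Mt_1\big),
\]
with $C$ independent of $M$. Put $v=v_0+\int_0^tu_x\,d\tau$. Then $\|v-v_0\|_3+\|\theta-\theta_0\|_1\le C_M\sqrt{t_1}$ by the equations. Choosing $M$ large and then $t_1$ small, we have a map of $\mathcal K$ into itself.

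The difference of two images solves $\delta Y_t=(\hat{\mathbf B}\,\delta Y_x+F_1)_x+F_2$ with zero datum, where
\[
\|F_1\|\le C_M\|\delta(\hat v,\hat Y)\|,\qquad \|F_2\|\le C_M\big(\|\delta(\hat v,\hat Y)\|+\|\delta\hat Y_x\|\big).
\]
Multiply by $\mathbf S\,\delta Y$ and use $\delta v_t=\delta u_x$. If $\hat d$ is the distance between the two elements and $d$ that between their images, then
\[
d^2\le C\int_0^{t_1}\|F_1\|^2dt+C\Big(\int_0^{t_1}\|F_2\|\,dt\Big)^2\le C_Mt_1\hat d^2 .
\]
So the map is a contraction for small $t_1$. At its fixed point $(z-av_x)_t=0$, whence $z=av_x$. This gives the additional derivative of $v$ and a solution of \eqref{sys} in $X(0,t_1)$. The difference estimate, applied on successive short intervals, gives uniqueness in $X$.
\end{proof}

The time $t_1$ depends only on the quantities controlled in \eqref{est1}. Theorem \ref{T1} is thus reduced to the following statement.

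\begin{Proposition}[A priori estimates]\label{P2}
Under the assumptions of Theorem \ref{T1}, every solution in $X(0,T_1)$ with $T_1\le T$ satisfies \eqref{est1} on $[0,T_1]\times\R$, with constants independent of $T_1$.
\end{Proposition}

In the lemmas below, $(v,u,\theta)\in X(0,T_1)$ is a solution, and $\alpha,\beta,\lambda$ are arbitrary unless stated otherwise. Let $\phi(r)=r-1-\ln r$.

\begin{Lemma}[Basic energy estimate]\label{L1}
Set
\[
E=\int\Big(R\phi(v)+\frac{|U|^2}{2}+C_v\phi(\theta)\Big),\qquad D=\int\Big(\frac{bu_x^2}{\theta}+\frac{k\theta_x^2}{\theta^2}\Big).
\]
Then, with $C$ independent of $\gamma$,
\begin{equation}\label{ent}
E(t)+\int_0^tD\,d\tau=E(0)\le CN_0^2 .
\end{equation}
\end{Lemma}

\begin{proof}
Since $\xi\cdot B\xi=b\xi_2^2$, the equations give
\begin{gather*}
\ddt\int R\phi(v)=\int\Big(R-\frac Rv\Big)u_x,\qquad \ddt\int\frac{|U|^2}{2}=\int\big((p-R)u_x-bu_x^2\big),\\
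\ddt\int C_v\phi(\theta)=\int\Big(\Big(1-\frac1\theta\Big)f-\frac{k\theta_x^2}{\theta^2}\Big).
\end{gather*}
The three right-hand sides add up to $-D$. The bound on $E(0)$ follows from \eqref{data}.
\end{proof}

The next lemma is the key step.

\begin{Lemma}[Lower and upper bounds of $v$]\label{L2}
{\rm(a)} If $-3\le\beta\le-2$, then $|\ln v|\le C$, where $C$ depends only on $N_0$.

{\rm(b)} Under the assumptions of Proposition \ref{P2}, there is $C$ depending only on $T,\gamma,N_0$ such that $|\ln v|\le C$ and
\begin{equation}\label{L1th}
\int_0^{T_1}\|\theta\|_\infty\,dt\le C .
\end{equation}
\end{Lemma}

\begin{proof}
Fix $t$ and let $\Omega=\{x:\ v(t,x)\notin[\frac12,2]\}$. Since $v\to1$ at infinity and $v_x/v=zv^{(\beta+3)/2}$,
\begin{equation}\label{kanel}
|\ln v|\le\ln2+\int_\Omega\frac{|v_x|}{v}\,dx\le\ln2+\|z\|\Big(\int_\Omega v^{\beta+3}dx\Big)^{1/2}.
\end{equation}
For $r\notin[\frac12,2]$ we have $1+r\le C\phi(r)$. Hence \eqref{ent} bounds both $\|z\|$ and $\int_\Omega(1+v)\,dx$. If $0\le\beta+3\le1$, then $v^{\beta+3}\le1+v$, and (a) follows.

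For (b), note that $v\le C(\phi(v)+\phi(\theta))$ where $\theta>2$, so that $\int_{\{\theta>2\}}v\,dx\le C$. As $\lambda\ge1$,
\[
2\big(\sqrt\theta-\sqrt2\big)\le\int_{\{\theta>2\}}\frac{|\theta_x|}{\sqrt\theta}\,dx
\le D^{1/2}\Big(\int_{\{\theta>2\}}v\theta^{1-\lambda}dx\Big)^{1/2}\le CD^{1/2}.
\]
Thus $\|\theta\|_\infty\le C(1+D)$, and \eqref{ent} gives \eqref{L1th}.

Now let $m(r)=\int_1^r\sigma^{-(\alpha+1)/2}d\sigma$. By the mass equation $m(v)_t=\sqrt b\,u_x$, and so
\begin{equation}\label{key}
\|m(v)(t)\|\le\|m(v_0)\|+\int_0^t\|\theta\|_\infty^{1/2}D^{1/2}\,d\tau\le C .
\end{equation}
If $r\notin[\frac12,2]$, the interval between $1$ and $r$ contains $[r/2,r]$ or $[r,2r]$, whence $m(r)^2\ge cr^{1-\alpha}$. Therefore $\int_\Omega v^{1-\alpha}dx\le C$. Finally, \eqref{H} gives $v^{\beta+3}\le1+v+v^{1-\alpha}$, and \eqref{kanel} completes the proof.
\end{proof}

Once $v$ is bounded, \eqref{U} is estimated like a heat equation.

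\begin{Lemma}\label{L3}
Suppose that $L^{-1}\le v\le L$. With constants depending only on $L$ and $N_0$,
\begin{align}
\ddt\|\p^jU\|_S^2+c\|\p^{j+1}U\|^2&\le C\|[\p^j,B]U_x\|^2+C\|\p^jp\|^2,\qquad j=1,2,3,\label{Uj}\\
\ddt\|U_x\|_S^2+c\|U_{xx}\|^2&\le C\big(\|U_x\|^2+\|\theta_x\|^2+\|\theta\|_\infty^2\|z\|^2\big).\label{U1}
\end{align}
\end{Lemma}

\begin{proof}
Apply $\p^j$ to \eqref{U}, multiply by $S\p^jU$ and integrate by parts once. Then \eqref{coer} and Young's inequality give \eqref{Uj}. For $j=1$ we use
\begin{equation}\label{px}
p_x=\frac{R\theta_x}{v}-\frac{pz}{av}
\end{equation}
and, by \eqref{ent}, $\|B_xU_x\|^2\le C\|z\|^2\|U_x\|_\infty^2\le C\|U_x\|\|U_{xx}\|$. Absorbing $\|U_{xx}\|$ into the left-hand side yields \eqref{U1}.
\end{proof}

\begin{Lemma}[Lower and upper bounds of $\theta$]\label{L4}
Under the assumptions of Proposition \ref{P2}, we have $C_1^{-1}\le\theta\le C_2$, with constants as in Theorem \ref{T1}.
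\end{Lemma}

\begin{proof}
Note that $\underline\Theta\le1\le\bar\Theta$. By Lemma \ref{L2}, $f\ge-p^2/(4b)\ge-C_vC_*\theta^2$ for a constant $C_*$ depending only on $T,\gamma,N_0$. Comparing $\theta$ in \eqref{th} with the solution of $h'=-C_*h^2$, $h(0)=\underline\Theta$, we get
\[
\theta\ge\big(\underline\Theta^{-1}+C_*t\big)^{-1}.
\]
This is the lower bound, and it implies $k\ge c$.

Multiply \eqref{th} by $\theta-1$. Since $\|\theta\|_\infty\ge1$, we have $|\theta-1|\le\|\theta\|_\infty$, and hence
\[
\ddt\|\theta-1\|^2+c\|\theta_x\|^2\le C\|\theta\|_\infty\big(\|u_x\|^2+\|\theta-1\|^2\big).
\]
Add a large multiple $\Lambda$ of this inequality to \eqref{U1}, in which $\|z\|\le C$ and $\|\theta\|_\infty^2\le2+\|\theta-1\|^2+\|\theta_x\|^2$. The terms $\|\theta_x\|^2$ are absorbed, and $y=1+\|U_x\|_S^2+\Lambda\|\theta-1\|^2$ satisfies
\[
y'+c\|U_{xx}\|^2\le C\|\theta\|_\infty\,y .
\]
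By \eqref{L1th} and Gronwall's inequality,
\[
\int_0^{T_1}\|u_x\|_\infty^2\,dt\le\int_0^{T_1}\|U_x\|_1^2\,dt\le Cy(0),
\]
and $y(0)$ is controlled by $N_0$, $\|v_0-1\|_2$ and $\|u_0\|_1$.

The lower bound of $\theta$ gives $f\le C_vq(t)\theta$ with $q=C(1+\|u_x\|_\infty^2)$. The maximum principle, applied to $\theta\exp(-\int_0^tq\,d\tau)$, now shows that $\theta\le\bar\Theta\exp(\int_0^tq\,d\tau)\le C_2$.
\end{proof}

The last lemma shows that pointwise bounds control all the norms. Its constant is independent of time and stays bounded as $\gamma\to1$, as Section 3 requires.

\begin{Lemma}[Higher order estimates]\label{L5}
Suppose that $L^{-1}\le v,\theta\le L$ on $[0,T_1]\times\R$. Then $\mathcal N(t)\le CN_3^2$ on $[0,T_1]$, where $C$ depends only on $L$, $N_3$ and an upper bound for $\gamma$.
\end{Lemma}

\begin{proof}
Write $Z=(v,z,u,\theta)$.

\emph{Step 1.} By \eqref{U} and \eqref{px},
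\[
\int\Big(az_x^2+\frac{p}{av}z^2\Big)=\ddt\int zu+\int\Big(au_x^2+bu_xz_x+\frac{R\theta_xz}{v}\Big).
\]
Integrate in time and use Young's inequality. Since \eqref{ent} bounds $\|U\|^2$ and $\int_0^t\|(u_x,\theta_x)\|^2d\tau$, we obtain a bound on $\int_0^t\|z\|_1^2d\tau$. Altogether,
\begin{equation}\label{zero}
\|(v-1,U)(t)\|^2+C_v\|(\theta-1)(t)\|^2+\int_0^t\|Z_x\|^2d\tau\le CN_0^2 ,
\end{equation}
where this $C$ depends only on $L$.

\emph{Step 2.} Integrating \eqref{U1} and using \eqref{zero}, we find
\[
\|U_x(t)\|^2+\int_0^t\|U_{xx}\|^2d\tau\le CN_3^2 .
\]
In particular $\|v-1\|_2\le C$ by \eqref{equiv}, so $\|v_x\|_\infty\le C$. Moreover $\|f\|\le C\|u_x\|_1$, because $\|u_x\|\le C$. The function $G=\int_1^\theta r^\lambda dr$ solves
\[
C_vG_t=\theta^\lambda\Big(\frac{G_{xx}}{v}-\frac{v_xG_x}{v^2}+f\Big).
\]
Multiplication by $-G_{xx}$ gives
\[
C_v\ddt\|G_x\|^2+c\|G_{xx}\|^2\le C\big(\|\theta_x\|^2+\|u_x\|_1^2\big),
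\]
so that $\int_0^t\|G_x\|_1^2d\tau\le CN_3^2$. Since $|v_x|\le C|z|$ and $|\theta_x|\le C|G_x|$, we conclude that
\begin{equation}\label{lip}
\int_0^t\|Z_x\|_\infty^2\,d\tau\le C\int_0^t\|(z,U_x,G_x)\|_1^2\,d\tau\le CN_3^2 .
\end{equation}

\emph{Step 3.} For $j=1,2,3$, the computation which gave \eqref{Uj}, applied to \eqref{th}, gives
\begin{equation}\label{thj}
C_v\ddt\|\p^j\theta\|^2+c\|\p^{j+1}\theta\|^2\le C\|[\p^j,k]\theta_x\|^2+C\|\p^{j-1}f\|^2 .
\end{equation}
By \eqref{moser}, and because $b-1$ is bounded in the algebra $H^2$,
\begin{gather*}
\|[\p^j,B]U_x\|+\|[\p^j,k]\theta_x\|\le C\|Z_x\|_\infty\|\p^jZ\|,\qquad \|\p^jp\|\le C\|\p^jZ\|,\\
\|f\|_2\le C\|u_x^2\|_2+\|pu_x\|_2\le C(1+\|Z_x\|_\infty)\|Z_x\|_2 .
\end{gather*}
Let $H=N_3^2+\sum_{j=1}^3\big(\|\p^jU\|_S^2+C_v\|\p^j\theta\|^2\big)$. Summing \eqref{Uj} and \eqref{thj} over $j$, we get
\[
H'+c\|(U_{xx},\theta_{xx})\|_2^2\le C\|Z_x\|_2^2+C\|Z_x\|_\infty^2\|Z_x\|_2^2 .
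\]
By \eqref{equiv}, $\|Z_x\|_2^2\le C\|z\|^2+C\|(U_x,\theta_x)\|_2^2$. This is at most $CH$, by \eqref{zero} and the lower bound on $C_v$. By interpolation it is also at most $\eta\|(U_{xx},\theta_{xx})\|_2^2+C_\eta\|Z_x\|^2$ for any $\eta>0$. Hence
\[
H'+c\|(U_{xx},\theta_{xx})\|_2^2\le C\|Z_x\|^2+C\|Z_x\|_\infty^2H .
\]
Gronwall's inequality, \eqref{zero} and \eqref{lip} yield $H(t)+\int_0^t\|(U_{xx},\theta_{xx})\|_2^2d\tau\le CN_3^2$. Together with \eqref{zero} and \eqref{equiv}, this is the assertion.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P2}]
Lemmas \ref{L2} and \ref{L4} give the pointwise bounds in \eqref{est1}, and Lemma \ref{L5} then bounds $\mathcal N$. This also finishes the proof of Theorem \ref{T1}.
\end{proof}

\begin{Remark}\label{R}
The constant $C_2$ cannot depend on the data through $N_0$ alone. Take $v_0=\theta_0=1$ and $u_0=\sqrt n\,\psi(nx)$, where $\psi\in C_c^\infty(-1,1)$ and $\|\psi\|=1$, so that $N_0=1$. Suppose that $\theta$ is bounded on $[0,1]\times\R$ uniformly in $n$. Then all the pointwise bounds, and hence \eqref{zero}, are uniform in $n$ for $t\le1$. The energy density $e=\frac12|U|^2+C_v(\theta-1)$ satisfies
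\[
e_t=\big(U\cdot BU_x-pu+k\theta_x\big)_x .
\]
For $1/n\le\delta\le1$, let $\chi$ be the piecewise linear cutoff equal to $1$ for $|x|\le\delta$ and to $0$ for $|x|\ge2\delta$. Testing with $\chi$ and using \eqref{zero}, we find $C_*\ge1$, independent of $n$ and $\delta$, with
\[
\frac12-\frac{C_*\sqrt t}{\delta}\le\int\chi e(t)\le C\delta\big(1+\|U\|_\infty^2\big)\le C\delta\big(1+\|U_x\|\big).
\]
The choice $\delta=4C_*\sqrt t$ gives $1+\|U_x(t)\|\ge c/\sqrt t$ for $(4C_*n)^{-2}\le t\le(4C_*)^{-2}$. Squaring, integrating in $t$ and using \eqref{zero} once more, we get $\ln n\le C$, which is false for large $n$.
\end{Remark}

\section{Proof of Theorem \ref{T2}}

No new energy estimate is needed. We work under the a priori assumption
\begin{equation}\label{apriori}
\tfrac12\underline\Theta\le\theta\le2\bar\Theta\qquad\text{on }[0,T_1]\times\R .
\end{equation}

\begin{Proposition}[A priori estimates]\label{P3}
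There is $\gamma_0\in(1,2]$, depending only on $M$, such that under the assumptions of Theorem \ref{T2} every solution in $X(0,T_1)$ which satisfies \eqref{apriori} also satisfies \eqref{est2} on $[0,T_1]\times\R$.
\end{Proposition}

\begin{proof}
Lemma \ref{L2}(a) gives $C_4^{-1}\le v\le C_4$. By \eqref{apriori}, Lemma \ref{L5} applies and gives $\mathcal N(t)\le C_5N_3^2$. Neither constant depends on $T_1$ or on $\gamma\in(1,2]$. Since $N_3\le M$,
\[
\|\theta-1\|_\infty^2\le\|\theta-1\|_1^2\le\frac{\mathcal N(t)}{C_v}\le C(M)(\gamma-1).
\]
It remains to choose $\gamma_0$ so that $C(M)(\gamma_0-1)\le\min\{1-\underline\Theta,\bar\Theta-1\}^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Assumption \eqref{apriori} holds strictly at $t=0$, and Proposition \ref{P3} improves it strictly as long as it holds. By continuity, \eqref{est2} is valid on the whole interval of existence. By Proposition \ref{P1}, this interval is $[0,\infty)$.

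The equations and \eqref{est2} show that $(v_t,u_t,\theta_t)$ is bounded in $H^1$ uniformly in time. Thus $\|(v_x,u_x,\theta_x)(t)\|^2$ is Lipschitz and integrable on $[0,\infty)$, and so it tends to zero. Finally,
\[
\|(v-1,u,\theta-1)\|_\infty^2\le\|(v-1,u,\theta-1)\|\,\|(v_x,u_x,\theta_x)\|\longrightarrow0,
\]
which is \eqref{decay}.
\end{proof}

\begin{thebibliography}{99}\small

\bibitem{ABS} P. Antonelli, D. Bresch and S. Spirito, Global weak solutions of the Navier--Stokes--Korteweg equations in one dimension, arXiv:2502.17147.

\bibitem{BDD} S. Benzoni-Gavage, R. Danchin and S. Descombes, Well-posedness of one-dimensional Korteweg models, \emph{Electron. J. Differential Equations} 2006, No. 59, 1--35.

\bibitem{BCNV} D. Bresch, F. Couderc, P. Noble and J.-P. Vila, New extended formulations of Euler--Korteweg equations based on a generalization of the quantum Bohm identity, arXiv:1503.08678.

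\bibitem{BDL} D. Bresch, B. Desjardins and C.-K. Lin, On some compressible fluid models: Korteweg, lubrication, and shallow water systems, \emph{Comm. Partial Differential Equations} 28 (2003), 843--868.

\bibitem{Br} H. Brezis, \emph{Functional Analysis, Sobolev Spaces and Partial Differential Equations}, Springer, 2011.

\bibitem{BH} C. Burtea and B. Haspot, Vanishing capillarity limit of the Navier--Stokes--Korteweg system in one dimension with degenerate viscosity coefficient and discontinuous initial density, arXiv:2104.10915.

\bibitem{CH} F. Charve and B. Haspot, Existence of global strong solution and vanishing capillarity-viscosity limit in one dimension for the Korteweg system, arXiv:1110.5154.

\bibitem{CCDZ} Z. Chen, X. Chai, B. Dong and H. Zhao, Global classical solutions to the one-dimensional compressible fluid models of Korteweg type with large initial data, \emph{J. Differential Equations} 259 (2015), 4376--4411.

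\bibitem{CHZ} Z. Chen, L. He and H. Zhao, Global smooth solutions to the nonisothermal compressible fluid models of Korteweg type with large initial data, \emph{Z. Angew. Math. Phys.} 68 (2017), no. 4. Statements and numbering refer to arXiv:1510.05242.

\bibitem{CJ} Z. Chen and F. Jiang, Global spherically symmetric solutions to the multidimensional isentropic compressible Navier--Stokes--Korteweg system with large initial data, arXiv:2605.04386.

\bibitem{CS} Z. Chen and M. Sheng, Global stability of combination of viscous contact wave with rarefaction waves for the compressible fluid models of Korteweg type, arXiv:1712.09485.

\bibitem{DD} R. Danchin and B. Desjardins, Existence of solutions for compressible fluid models of Korteweg type, \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 18 (2001), 97--133.

\bibitem{DS} J. E. Dunn and J. Serrin, On the thermomechanics of interstitial working, \emph{Arch. Rational Mech. Anal.} 88 (1985), 95--133.

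\bibitem{GL} P. Germain and P. G. LeFloch, The finite energy method for compressible fluids. The Navier--Stokes--Korteweg model, arXiv:1212.5347.

\bibitem{HL} H. Hattori and D. Li, Global solutions of a high dimensional system for Korteweg materials, \emph{J. Math. Anal. Appl.} 198 (1996), 84--97.

\bibitem{Ka} Ya. I. Kanel', On a model system of equations of one-dimensional gas motion, \emph{Differential Equations} 4 (1968), 374--380.

\bibitem{Kw} S. Kawashima, \emph{Systems of a hyperbolic-parabolic composite type, with applications to the equations of magnetohydrodynamics}, Thesis, Kyoto University, 1983.

\bibitem{KS} A. V. Kazhikhov and V. V. Shelukhin, Unique global solution with respect to time of initial-boundary value problems for one-dimensional equations of a viscous gas, \emph{J. Appl. Math. Mech.} 41 (1977), 273--282.

\bibitem{LYZZ} H. Liu, T. Yang, H. Zhao and Q. Zou, One-dimensional compressible Navier--Stokes equations with temperature dependent transport coefficients and large data, \emph{SIAM J. Math. Anal.} 46 (2014), 2185--2228.

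\bibitem{Ma} A. Majda, \emph{Compressible Fluid Flow and Systems of Conservation Laws in Several Space Variables}, Springer, 1984.

\end{thebibliography}

\end{document}
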